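\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\HP{\mathbb{H}}
\def\Sm{\mathbb{S}_m}
\def\SG{\mathbb{S}}
\def\PG{\mathcal{P}}
\def\SD{\mathcal{SD}}
\def\tSD{\widetilde{\mathcal{SD}}{}}
\def\rH{\widetilde{H}}
\def\Sym{\mathrm{Sym}}
\def\Tor{\mathrm{Tor}}
\def\Poly{\mathrm{Poly}}

\begin{document}

\title[Sullivan diagrams of genus zero]
{Sullivan diagrams of genus zero and polynomials with a simple root}
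\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the homotopy type of the spaces of Sullivan diagrams of genus
zero with one outgoing boundary. These spaces model the harmonic
compactification of moduli space, and they parametrize operations on the
Hochschild complex of a symmetric Frobenius algebra. For $m$ unenumerated
punctures we obtain the space of monic complex polynomials of degree $m$
having a simple root, and we compute its integral homology for all $m$.

Boes and Egas Santander conjectured that this space is always a wedge of
spheres. We prove that it is one exactly for $m\leq 11$ and $m=13$, and that
torsion of every prime order occurs. We also give a closed formula for the
Betti numbers of the spaces of genus zero operations with $m$ inputs. We
describe the diagrams using Kaufmann's discretization of arc graphs by parallel arcs.
\end{abstract}

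\maketitle

\tableofcontents

\section*{Introduction}

This paper is about the topology of the spaces which act on the Hochschild
complex of a Frobenius algebra. Actions of Sullivan diagrams were constructed
by Tradler and Zeinalian \cite{TZ}, by Kaufmann \cite{K1,K2} in the language
of arcs on surfaces, and by Wahl and Westerland \cite{WW}. Wahl \cite{Wa}
proved that, up to quasi--isomorphism, these diagrams give all formal
operations on the Hochschild chains of symmetric Frobenius algebras. By
\cite{EK} they are also a model for B\"odigheimer's harmonic compactification
of moduli space \cite{Bo}. So their homology has an algebraic and a geometric
meaning, and one would like to know it.

For one outgoing boundary this problem was taken up by Boes and Egas
Santander \cite{BE}, which is the closest earlier work known to us. They
proved connectivity and stability theorems, extended Wahl's families of
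non--trivial classes, and computed the homology in small cases. Following
them, we write $\tSD_0^m$ for the space of diagrams of genus zero with $m$
enumerated punctures and $\tSD_{0,m}$ for the space with $m$ enumerated,
parametrized incoming boundaries. The quotients by the symmetric group $\Sm$
are $\SD_0^m$ and $\SD_{0,m}$. The homology of $\SD_0^m$ is computed in
\cite{BE} for $m\leq 8$. It is torsion free in this range, and in their
introduction the authors conjecture that $\SD_0^m$ is a wedge of spheres for
every $m$.

We settle this conjecture by identifying all four spaces. Call a coordinate
$z_i$ of $z\in\C^m$ \emph{simple} if $z_j\neq z_i$ for all $j\neq i$.

\begin{introthm}\label{thmA}
For $m\geq1$ there are $\Sm$--equivariant homotopy equivalences
\begin{align*}
\tSD_0^m&\simeq\{z\in\C^m : z_i \text{ is simple for some } i\},\\
\tSD_{0,m}&\simeq\{(z,v)\in\C^m\times\C^m :
 z_i \text{ is simple and } v_i\neq0 \text{ for some } i\}.
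\end{align*}
In particular, $\SD_0^m$ is homotopy equivalent to the space of monic complex
polynomials of degree $m$ with at least one simple root.
\end{introthm}

This description makes a complete calculation possible.

\begin{introthm}\label{thmB}
For every prime $p$,
\begin{multline*}
1+\sum_{m\geq1}\sum_{i}\dim \rH_i(\SD_0^m;\F_p)\,x^mt^{i+1}\\
=\frac{1+x^6t^9}{(1-x^2t^2)(1-x^3t^4)}\;
\prod_{j\geq1}\frac{1+x^{6p^j}t^{10p^j-1}}{1-x^{6p^j}t^{10p^j-2}} .
\end{multline*}
With rational coefficients the same formula holds without the infinite
product. The integral homology has no element of order $p^2$, so these series
determine it. It has $p$--torsion if and only if $m\geq 6p$ and $m\neq 6p+1$.
\end{introthm}

For $2\leq m\leq 8$ this reproduces the groups found in \cite{BE}. The first
torsion group is $H_{17}(\SD_0^{12};\Z)=\Z/2$.

\begin{introcor}
The space $\SD_0^m$ is homotopy equivalent to a wedge of spheres if and only
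if $m\leq 11$ or $m=13$. The space $\tSD_0^m$ is homotopy equivalent to a
wedge of spheres for every $m$.
\end{introcor}

Thus the conjecture is false, but it becomes true if the punctures are
enumerated. In the enumerated cases the Betti numbers are as follows.

\begin{introthm}\label{thmC}
Let $\Phi(x,t)=1+\sum_{n\geq2}(-t)^{\lfloor n/2\rfloor}x^n/n!$. Then
\begin{align*}
1+\sum_{m\geq1}\sum_i\dim\rH_i(\tSD_0^m;\Q)\,t^{2m-1-i}\frac{x^m}{m!}
 &=\Phi(x,t)^{-t},\\
1+\sum_{m\geq1}\sum_i\dim\rH_i(\tSD_{0,m};\Q)\,t^{4m-1-i}\frac{x^m}{m!}
 &=\bigl(\Phi(t^2x,t)-tx\bigr)^{-t}.
\end{align*}
\end{introthm}

By Wahl's theorem, the second formula counts the formal operations
$HH_*(A)^{\otimes m}\to HH_*(A)$ which belong to a sphere with $m+1$ holes.

We use the partitioned arc graphs with which Kaufmann \cite{K2} constructs his
actions. He replaces a weighted arc by a number of parallel arcs and places
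elements of an algebra in the complementary regions. Removing an arc then
joins two regions and becomes a term of a Hochschild differential. There this
serves to carry topology over to algebra. Here we study
the spaces themselves, in two steps. First, once parallel arcs are
allowed, the \emph{embedded} arc graphs form a resolution of the spaces in
Theorem~\ref{thmA}. Second, we cut the plane by parallel copies of two arcs
and label the regions by the ring $\Z[\tau^2,\tau^3]$. The resulting complex
computes the homology of the Alexander dual.

Several other ideas are borrowed. If every puncture is required to be met by
an arc, one gets cacti and ordinary configuration spaces \cite{K3}, and
Theorem~\ref{thmA} extends this comparison to lobes of size zero. The case
$\tSD_{0,2}\simeq S^1\times S^3$ appears in \cite{WW}. Our treatment of the
resolution follows Galatius and Randal-Williams \cite{GRW} and uses Hatcher's
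surgery flow \cite{Ha}. Iterated bar constructions have been used for spaces
of divisors since Milgram \cite{Mi} and Fuks \cite{Fu}. The combinatorics
behind the first formula of Theorem~\ref{thmC} is that of partitions without
singletons, which is studied in \cite{BW,EH}.

Here is the plan of the paper. In \S\ref{discsec} we describe Sullivan
diagrams by partitioned arc graphs. In \S\ref{ressec} we build the resolution
and prove Theorem~\ref{thmA}. The homology calculation of Theorem~\ref{thmB}
is in \S\ref{algsec}, and the Corollary is proved in \S\ref{wedgesec}. In
\S\ref{opsec} we prove Theorem~\ref{thmC} and return to Hochschild complexes.
We close in \S\ref{conclusion} with comments on what remains open.

\section*{Conventions}
We name boundaries as in \cite{BE,Wa}, where the diagrams act on Hochschild
chains. In \cite{K2} they act on co-chains, so ``in'' and ``out'' are
exchanged. We write $\HP$ for the closed upper half plane, $\HP^\circ$ for its
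interior, $X^+$ for the one--point compactification of $X$, and
$\Poly_m\cong\C^m$ for the space of monic polynomials of degree $m$. The
realization of a semi--simplicial space is $\|X_\bullet\|$, and that of a
simplicial set is $|X_\bullet|$. A point counts as an empty wedge of spheres.
We set $\Pi=\{0,2,3,4,\dots\}$.

\section{Discretizing the spaces of Sullivan diagrams}\label{discsec}

\subsection{Partitioned arc graphs}
We view $\R\cup\{\infty\}$ as the outgoing boundary of a disc, with marked
point $\infty$. Fix a finite set $L$ of labels and a subset $E\subset L$. The
main case is $E=L$. The other cases will occur as fixed point sets.

\begin{df}\label{graphdf}
A \emph{partitioned arc graph} of degree $k\geq 0$ consists of
\begin{itemize}
\item[i)] $k+1$ embedded arcs in $\HP$ which start on $\R$, otherwise lie in
$\HP^\circ$, and are disjoint except that they may share their endpoints in
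$\HP^\circ$;
\item[ii)] an injective labelling of these endpoints by elements of $E$, which
we call the \emph{used} labels;
\item[iii)] for each unused label in $L$, a complementary region of the arcs.
\end{itemize}
A \emph{marked} partitioned arc graph has in addition one distinguished angle
at each endpoint. These data are taken up to orientation preserving
homeomorphisms of $\HP$. We write $\PG_k(L,E)$ for the resulting set, in either
the unmarked or the marked version.
\end{df}

Since the union of the arcs with $\R\cup\{\infty\}$ is connected, every
complementary region is a disc. Two consecutive arcs are \emph{parallel} if
they bound, together with the segment between their starting points, a
triangle containing no arc, no unused label and no distinguished angle. As in
\cite{K2}, the word ``partitioned'' indicates that parallel arcs are allowed.

\subsection{The simplicial structure}
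Number the arcs $0,\dots,k$ from left to right. The face $d_j$ removes the
$j$--th arc and joins the regions and angles on its two sides. If this was the
only arc at its endpoint, the label of the endpoint becomes unused and is put
into the surrounding region. The degeneracy $s_j$ replaces the $j$--th arc by
two parallel ones. This makes $\PG_\bullet(L,E)$ a simplicial set. A point of
its realization is a graph without parallel arcs, together with positive
weights of sum one on the arcs.

For $E=L=\{1,\dots,m\}$ the realization is $\tSD_0^m$ in the unmarked version
and $\tSD_{0,m}$ in the marked version. This is the usual passage between fat
graphs and arcs, cf.\ \cite{K1,BE}, and we recall the dictionary. A Sullivan
diagram is a based metric circle with fat graphs attached to it, where only the
surfaces obtained by thickening the attached graphs are remembered. From each
edge of the circle draw an arc to the puncture or incoming boundary on the
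other side of that edge, and weight it by the length of the edge. The
complementary regions are the attached surfaces, and the unused labels are the
punctures or boundaries inside them. The leaf on an incoming boundary gives
the distinguished angle. Collapsing an edge removes the corresponding arc.

\begin{rmk}
The correlators of \cite{K2} attach a trace of a product to each complementary
region. They turn the faces above into the faces of the Hochschild complex.
This is how the diagrams act, and we come back to it in \S\ref{formalpar}.
\end{rmk}

\section{Partitioned arc graphs as a resolution}\label{ressec}

We treat the unmarked and the marked version together.

\subsection{Embedded graphs}
A \emph{configuration} is a point $z\in(\HP^\circ)^L$ in the unmarked version,
and a point $(z,v)\in(\HP^\circ)^L\times\C^L$ in the marked version. The
points $z_i$ may coincide. A label $i$ is \emph{available} if $i\in E$, the
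coordinate $z_i$ is simple and, in the marked version, $v_i\neq0$. Let
$U=U(L,E)$ be the open set of configurations with an available label.

An \emph{arc} for a configuration is a smooth embedding $\gamma:[0,1]\to\HP$
with the following properties. It meets $\R$ only at $\gamma(0)$, and does so
transversally. It ends at $z_i$ for an available label $i$ and misses all
$z_j$ with $j\neq i$. In the marked version, $-\gamma'(1)$ is not a positive
multiple of $v_i$.

\begin{df}
Let $W_k=W_k(L,E)$ be the space of configurations together with arcs
$\gamma_0,\dots,\gamma_k$ such that $\gamma_0(0)<\dots<\gamma_k(0)$, and such
that two arcs meet at most at a common endpoint, where their directions are
distinct. We use the $C^\infty$ topology. Removing arcs makes $W_\bullet$ a
semi--simplicial space.
\end{df}

A point of $W_k$ determines a partitioned arc graph. An unused label $j$ is put
into the region containing $z_j$. For a used label $i$, the distinguished angle
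is the one into which $v_i$ points. We obtain maps
\begin{equation}\label{zigzag}
|\PG_\bullet|\longleftarrow\|\PG_\bullet\|\longleftarrow\|W_\bullet\|
\stackrel{\epsilon}{\longrightarrow}U .
\end{equation}
The first one is a homotopy equivalence, as it is for any simplicial set.

We use two standard facts about arcs. By isotopy extension, forgetting one arc
of a system is a locally trivial fibration. By Gramain \cite{Gr}, the space of
embedded arcs in a surface joining two given boundary points has contractible
components. To apply them we blow up each endpoint $z_i$ to its circle of
directions. The arcs then become disjoint and end on the boundary.

\subsection{Forgetting the embedding}

\begin{lem}\label{typelem}
The preimage in $W_k$ of each element of $\PG_k$ is weakly contractible. Hence
$\|W_\bullet\|\to\|\PG_\bullet\|$ is a weak equivalence.
\end{lem}

\begin{proof}
Choose the data one after the other, beginning with the arcs from left to
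right. This presents the preimage as an iterated fibration. Each new arc lies
in a disc cut out by the earlier ones and starts on a prescribed boundary
interval. If its label has not occurred before, its other end is free in the
interior. Such arcs can be shrunk towards their initial tangent vectors, so
they form a contractible space. If its label has occurred, it ends in a
prescribed angle, which after the blow--up is a second boundary interval of the
disc. These arcs form a single isotopy class, which is contractible.

Once the arcs are chosen, the point $z_j$ of an unused label ranges over a
prescribed region, which is an open disc. These choices are independent,
because the points are allowed to coincide. In the marked version, $v_j$ ranges
over $\C$ for an unused label and over an open sector for a used one. So all
the fibers are contractible. The last assertion follows since a degreewise weak
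equivalence of semi--simplicial spaces realizes to a weak equivalence.
\end{proof}

\subsection{Forgetting the arcs}
For $u\in U$ let $W_\bullet(u)$ be the part of $W_\bullet$ lying over $u$, so
that $\epsilon^{-1}(u)=\|W_\bullet(u)\|$.

\begin{lem}\label{fiberlem}
The space $\|W_\bullet(u)\|$ is weakly contractible.
\end{lem}

\begin{proof}
We first check that the components of $W_k(u)$ are weakly contractible. Again
add the arcs one at a time, now in the half plane punctured at the points of
$u$. Each arc starts on a boundary interval and ends on a boundary interval or
on a full boundary circle. With both ends fixed, the components are
contractible by \cite{Gr}. Letting an end vary over an interval does not change
this. Nor does letting it vary over a circle, since going around the circle
$n\neq0$ times changes the homotopy class of the arc relative to its ends.

It follows that $\|W_\bullet(u)\|$ is weakly equivalent to
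$\|\pi_0W_\bullet(u)\|$. Doubling arcs makes $\pi_0W_\bullet(u)$ a simplicial
set. Its realization is the usual arc complex $\mathcal A$: the vertices are
the isotopy classes of arcs for $u$, and the simplices are the sets of classes
with disjoint representatives. Since $u$ has an available label, there is an
arc $\alpha$.

We contract $\mathcal A$ by Hatcher's flow \cite{Ha}, in the form given in
\cite[\S2]{HV}. Put the arcs of a simplex $\sigma$ in minimal position with
respect to $\alpha$. If there are crossings, let $\gamma$ be the arc of
$\sigma$ whose crossing is closest to $\alpha(1)$. Let $\gamma^*$ run beside
$\gamma$ from $\R$ up to this crossing, and then beside $\alpha$ up to
$\alpha(1)$. This is again an arc for $u$. It is disjoint from all arcs of
$\sigma$, and it crosses $\alpha$ fewer times than $\gamma$ does. Moreover, a
face of $\sigma$ containing $\gamma$ leads to the same pair $\gamma,\gamma^*$.
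These are the conditions under which the successive transfers of weight from
$\gamma$ to $\gamma^*$ define a deformation retraction of $\mathcal A$ onto the
star of $\alpha$. The star is a cone.
\end{proof}

The fibers of $\epsilon$ change when points collide, so $\epsilon$ is not a
bundle. It does have a weaker lifting property. A map is a \emph{Serre
microfibration} if every homotopy $D^n\times[0,1]\to U$ with a given lift at
time zero can be lifted on $D^n\times[0,s]$ for some $s>0$. The next argument
is modelled on \cite[\S2]{GRW}.

\begin{lem}\label{microlem}
The map $\epsilon$ is a Serre microfibration.
\end{lem}

\begin{proof}
Let $B$ be the space of smooth maps $\beta:[0,1]\to\C$ with $\beta(0)\in\R$ and
$\beta(1)=0$. Write an arc ending at $z_i$ as $\gamma(r)=\beta(r)+rz_i$ and
record it by $y=(i,\beta)\in L\times B$. All conditions in the definition of
$W_k$ are open, so this identifies $W_k$ with an open subset of the metrizable
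space $(L\times B)^{k+1}\times U$. Sending a point with barycentric coordinates
$t_j$ to $(\sum_j t_j\delta_{y_j},u)$ defines a continuous injection
\[
(\mu,\epsilon):\|W_\bullet\|\longrightarrow \mathrm{Prob}(L\times B)\times U .
\]
Here the probability measures carry the weak topology, so the target is
Hausdorff.

Let $f:D^n\to\|W_\bullet\|$ be a map and $h$ a homotopy of $\epsilon f$. Each
point of $\|W_\bullet\|$ has a unique representative $(w,t)$ with $t$ in the
interior of a simplex. We claim that the $w$ occurring in the image of $f$ lie
in a compact subset $K$ of $\coprod_kW_k$. If not, the image contains a
sequence $(w_l,t_l)$ for which the $w_l$ are distinct and have no accumulation
point. Every subset of this sequence has closed preimage in each
$W_k\times\Delta^k$. So the compact set $f(D^n)$ has an infinite closed
discrete subset, which is impossible.

We may assume that $K$ is closed under faces. By openness there is a
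$\delta>0$ such that changing the $U$--coordinate of a point of $K$ by at most
$\delta$ gives a point of $\coprod_k W_k$. The points obtained in this way form
a compact set $K'$ which is closed under faces. Then $\|K'\|$ is compact, so
$(\mu,\epsilon)$ embeds it. For all small $s$ and all $a\in D^n$ the point
$(\mu f(a),h(a,s))$ lies in the image of this embedding. This gives the
required lift.
\end{proof}

\subsection{The action of the symmetric group}

\begin{thm}\label{modelthm}
For all $E\subset L$, the maps \eqref{zigzag} are weak equivalences. For
$E=L=\{1,\dots,m\}$ they induce an $\Sm$--equivariant homotopy equivalence
$|\PG_\bullet|\simeq U$.
\end{thm}

\begin{proof}
A Serre microfibration with weakly contractible fibers is a Serre fibration
\cite[Lemma 2.2]{We}, and hence a weak equivalence. So the first assertion
follows from Lemmas \ref{typelem}, \ref{fiberlem} and \ref{microlem}.

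Now let $E=L$. The maps are equivariant. Let $G\subset\Sm$ be a subgroup. A
configuration is fixed by $G$ if and only if it is constant on the orbits of
$G$, and then only the labels in $L^G$ can be simple. A partitioned arc graph
is fixed if and only if its used labels lie in $L^G$ and the unused labels of
each orbit lie in one region. Here we use that the arcs are linearly ordered,
so that the underlying picture has no symmetries. Thus the $G$--fixed points of
\eqref{zigzag} form the diagram \eqref{zigzag} for the pair $L^G\subset L/G$.
By the first assertion, all maps are weak equivalences on all fixed point sets.
The space $|\PG_\bullet|$ is an $\Sm$--CW complex and $U$ is a smooth
$\Sm$--manifold, so the equivariant Whitehead theorem applies.
\end{proof}

Choosing a homeomorphism $\HP^\circ\cong\C$ gives the two equivalences of
Theorem~\ref{thmA}. Being equivariant, they descend to the quotients. Since
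$\C^m/\Sm=\Poly_m$, Theorem~\ref{thmA} is proved.

\section{Labelling regions by a commutative ring}\label{algsec}

\subsection{Duality}
Let $Z_m\subset\Poly_m$ be the closed subvariety of polynomials without a
simple root. Its one--point compactification is a subpolyhedron of $S^{2m}$.
Theorem~\ref{thmA} and Alexander duality give, for $m\geq1$ and any
coefficients,
\begin{equation}\label{alex}
\rH^i(\SD_0^m)\cong\rH_{2m-1-i}(Z_m^+).
\end{equation}

\subsection{The complex of labelled grids}
Let $C$ be an augmented commutative ring and $X$ a pointed simplicial set which
is finite in each degree. We write $X\wedge C$ for the simplicial ring with
$n$--simplices $C^{\otimes(X_n\setminus *)}$. A simplicial operator multiplies
the factors which it sends to the same element, and applies the augmentation to
those which it sends to the base point. This is the higher Hochschild complex
of \cite{Pi} with trivial coefficients.

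For $X=S^1$ we get the bar construction. For $X=S^2=S^1\wedge S^1$ there is the
following picture. Cut a square by parallel copies of a horizontal arc and of a
vertical arc, and label each inner region by an element of $C$. A face removes
an arc and multiplies the labels of the regions which are joined. Labels which
reach the border of the square are evaluated by the augmentation.

We apply this to the monoid ring of $\Pi$,
\[
R=\Z[\tau^2,\tau^3]=\Z[\xi,\eta]/(\xi^3-\eta^2).
\]
It is graded by the \emph{weight}, where $\tau$ has weight one. The
augmentation kills all elements of positive weight.

\begin{lem}\label{gridlem}
The part of weight $m$ of $S^2\wedge R$ is the reduced chain complex of a
simplicial set with realization $Z_m^+$.
\end{lem}

\begin{proof}
For $X=S^2$, the realization of $X^{\wedge m}/\Sm$ is $\Poly_m^+$. Take the
union of the images of the partial diagonals belonging to the partitions of
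$\{1,\dots,m\}$ without singletons. This simplicial subset realizes to $Z_m^+$.
Its $n$--simplices other than the base point are the functions
$X_n\setminus *\to\Pi$ of sum $m$. These index the monomials of weight $m$ in
$R^{\otimes(X_n\setminus*)}$, compatibly with the simplicial operators.
\end{proof}

Write $\Z\xi[n]$ for the free simplicial Abelian group on the pointed
simplicial set $S^n$, placed in the weight of $\xi$, and likewise for other
generators. We apply $\Sym$ degreewise. Let $\rho$ be a generator of weight six.

\begin{prop}\label{suspprop}
For $n=1,2$ there is a weak equivalence, preserving weights,
\[
S^n\wedge R\simeq\Sym\bigl(\Z\xi[n]\oplus\Z\eta[n]\oplus\Z\rho[n+1]\bigr).
\]
\end{prop}

\begin{proof}
We work in the pointed model category of weight graded, augmented, simplicial
commutative rings \cite{Qu}. Its coproduct is the tensor product and its
suspension is $S^1\wedge-$. By the K\"unneth theorem, the suspension can be
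computed on any ring which is degreewise free over $\Z$. It takes $\Sym(V)$ to
$\Sym(V[1])$ and preserves homotopy cofibers.

Consider the map $\Z[\rho]\to\Z[\xi,\eta]$ given by
$\rho\mapsto\xi^3-\eta^2$. The target is a free module over the source, with
basis the $\xi^a\eta^b$ for $a\geq 0$ and $b\in\{0,1\}$. So $R$ is the homotopy
cofiber of this map, and $S^1\wedge R$ is the homotopy cofiber of a map
\[
\Sym(\Z\rho[1])\longrightarrow\Sym(\Z\xi[1]\oplus\Z\eta[1]).
\]
Since the source is free, the homotopy class of this map is an element of
weight six in $\pi_1$ of the target. That group is
$\Tor_1^{\Z[\xi,\eta]}(\Z,\Z)$, which lies in weights two and three. Hence the
map is null. Its cofiber is therefore the coproduct of the target with the
suspension of the source. This is the case $n=1$. Suspending once more gives
the case $n=2$.
\end{proof}

\subsection{The three factors}
The $c$--th symmetric power of $\Z[2]$ computes the reduced homology of
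$\Poly_c^+=S^{2c}$. The multiplication $\Poly_a\times\Poly_b\to\Poly_{a+b}$ has
degree $\binom{a+b}{a}$. So $\pi_*\Sym(\Z[2])$ is the divided power algebra
$\Gamma$ on one generator of degree two. This takes care of $\xi$ and $\eta$.

The remaining factor is given by Cartan's calculation for $K(\Z,3)$ \cite{Ca}.
We include the argument, since we need the weights.

\begin{lem}\label{cartanlem}
After localization at a prime $p$, the chain complex of $\Sym(\Z\rho[3])$ is
quasi--isomorphic to
\[
\Lambda(u_0)\otimes\bigotimes_{j\geq1}\bigl(\Lambda(u_j)\otimes\Gamma(w_j)\bigr),
\qquad du_j=0,\quad dw_j=p\,u_j .
\]
Here $u_j$ and $w_j$ have weight $6p^j$, and their degrees are $2p^j+1$ and
$2p^j+2$ respectively.
\end{lem}

\begin{proof}
The ring $\Sym(\Z\rho[3])$ is the bar construction on $\Sym(\Z\rho[2])$. In
weight $6c$, the chains of the latter have homology only in degree $2c$.
Truncating below this degree in each weight gives a $dg$--subalgebra which maps
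quasi--isomorphically both to the chains and to $\Gamma$. So we have to compute
$\Tor^\Gamma(\Z,\Z)$.

Over $\Z_{(p)}$ we have
\[
\Gamma=\Z_{(p)}[g_0,g_1,\dots]/(pg_j-g_{j-1}^p : j\geq1),
\]
where $g_j$ is a unit multiple of the $p^j$--th divided power of the generator.
The relations form a regular sequence. Tate's resolution \cite{Ta} of
$\Z_{(p)}$ over this complete intersection has exterior generators $u_j$ and
divided power generators $w_j$, with $du_j=g_j$ and
$dw_j=pu_j-g_{j-1}^{p-1}u_{j-1}$. Setting all $g_j$ equal to zero gives the
stated complex.
\end{proof}

\subsection{The homology}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{gridlem}, Proposition \ref{suspprop} and Lemma \ref{cartanlem},
the $p$--local reduced chains of $\bigvee_{m\geq0}Z_m^+$ are quasi--isomorphic
to
\begin{equation}\label{small}
\Gamma(\xi)\otimes\Gamma(\eta)\otimes\Lambda(u_0)\otimes
\bigotimes_{j\geq1}\bigl(\Lambda(u_j)\otimes\Gamma(w_j)\bigr),
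\end{equation}
where $\xi$ and $\eta$ now have degree two. By \eqref{alex}, a class of weight
$m$ and degree $d$ contributes $x^mt^{2m-d}$ to the series in the theorem. For
the generators $\xi,\eta,u_j,w_j$ these monomials are
\[
x^2t^2,\qquad x^3t^4,\qquad x^{6p^j}t^{10p^j-1},\qquad x^{6p^j}t^{10p^j-2}.
\]
The differential of \eqref{small} vanishes modulo $p$, which gives the first
formula.

For $j\geq1$ the differential takes the $l$--th divided power of $w_j$ to
$pu_j$ times the $(l-1)$--st. So $\Lambda(u_j)\otimes\Gamma(w_j)$ is the sum of
$\Z_{(p)}$ in weight zero and of one complex
$\Z_{(p)}\stackrel{p}{\to}\Z_{(p)}$ in each weight $6p^jl$ with $l\geq1$. On
any tensor product having such a complex as a factor, multiplication by $p$ is
null--homotopic. Hence the homology of \eqref{small} is the sum of the free
module $\Gamma(\xi)\otimes\Gamma(\eta)\otimes\Lambda(u_0)$ and of an
$\F_p$--vector space. The latter is non--zero exactly in the weights
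$6p+\Pi$. The remaining assertions follow from this, from \eqref{alex} and from
the universal coefficient theorem.
\end{proof}

\begin{ex}\label{tableex}
The reduced integral homology of $\SD_0^m$ has one summand $\Z$ in each of the
following degrees.
\[
\begin{array}{c|l@{\qquad\quad}c|l}
m&\text{degrees}&m&\text{degrees}\\ \hline
2&1&8&7,9,10\\
3&3&9&9,11,12\\
4&3&10&9,11,12\\
5&5&11&11,13,14\\
6&5,7,8&12&11,13,14,15,16\\
7&7&13&13,15,16
\end{array}
\]
In this range there is just one further group, namely
$H_{17}(\SD_0^{12})=\Z/2$. In general, the $p$--torsion of $H_*(\SD_0^{6p})$ is
a single $\Z/p$ in degree $10p-3$.
\end{ex}

\section{Wedges of spheres}\label{wedgesec}

\subsection{Desuspending a splitting}
The spaces under consideration lie in the stable range, so it is enough to
split their duals.

\begin{lem}\label{stablelem}
Let $m\geq3$, and let $Z\subset\C^m$ be a closed subvariety of dimension at
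most $m/2$. If $Z^+$ is homotopy equivalent to a wedge of spheres of dimensions
at least two, then $\C^m\setminus Z$ is homotopy equivalent to a wedge of
spheres.
\end{lem}

\begin{proof}
By general position, $X=\C^m\setminus Z$ is $(m-2)$--connected. By
Spanier--Whitehead duality it is stably a wedge of spheres of dimensions at
most $2m-3$. The Freudenthal theorem says that $\pi_i(X)\to\pi_i^s(X)$ is onto
for $i\leq 2m-3$. So the stable equivalence is realized by a map from a wedge
of spheres to $X$. This map is a homology isomorphism between simply connected
spaces.
\end{proof}

For $m=1$ and $m=2$, both $\SD_0^m$ and $\tSD_0^m$ are equivalent to a point
and to a circle respectively, by Theorem~\ref{thmA}. So we assume $m\geq3$
below.

\subsection{Unenumerated punctures}

\begin{thm}
The space $\SD_0^m$ is homotopy equivalent to a wedge of spheres if and only if
$m-12\notin\Pi$, that is, if and only if $m\leq11$ or $m=13$.
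\end{thm}

\begin{proof}
If $m-12\in\Pi$, the homology has $2$--torsion by Theorem~\ref{thmB}.

Suppose that $m-12\notin\Pi$. The variety $Z_m$ is the union of the images of
the proper maps
\[
\phi_{a,b}:\Poly_a\times\Poly_b\to\Poly_m,\qquad (f,g)\mapsto f^2g^3,
\qquad 2a+3b=m .
\]
A multiplicity $n\in\Pi$ can be written as $2i+3j$ with $i,j\geq0$ in more than
one way exactly if $n-6\in\Pi$. By our assumption, a polynomial in $Z_m$ has at
most one root with such a multiplicity. Two different preimages under
$\phi_{a,b}$ would have to differ at two roots, since $a$ and $b$ are fixed. So
each $\phi_{a,b}$ is a closed embedding.

The assumption also leaves at most two solutions of $2a+3b=m$. If there is
one, then $Z_m^+$ is a sphere of dimension at least two. Otherwise the
solutions are $(a,b)$ and $(a-3,b+2)$. The two images then meet in the set of
polynomials $h^6f^2g^3$ with
$(h,f,g)\in\Poly_1\times\Poly_{a-3}\times\Poly_b$. The root of $h$ is the
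exceptional root above, so this parametrization is again a closed embedding.
Put $d=a+b\geq3$. Then $Z_m^+$ is the union of spheres $S^{2d}$ and $S^{2d-2}$
along a common subpolyhedron $S^{2d-4}$. Both inclusions are null--homotopic,
and therefore
\[
Z_m^+\simeq S^{2d}\vee S^{2d-2}\vee S^{2d-3}.
\]
In both cases Lemma \ref{stablelem} applies.
\end{proof}

\subsection{Enumerated punctures}
Let $Q_m$ be the poset of partitions of $\{1,\dots,m\}$ without singletons,
ordered so that refinements are smaller. Let $\overline Q_m$ be obtained by
removing the partition with one block. By Bj\"orner and Wachs \cite{BW}, the
order complex of $\overline Q_m$ is shellable in the non--pure sense. So it is
empty or has the homotopy type of a wedge of spheres.

\begin{thm}
The space $\tSD_0^m$ is homotopy equivalent to a wedge of spheres.
\end{thm}

\begin{proof}
Let $\widetilde Z_m\subset\C^m$ be the set of points without a simple
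coordinate. It is the union of the linear subspaces $\C^\pi$ for $\pi\in Q_m$,
and this family is closed under intersection. The wedge formula of Ziegler and
\v Zivaljevi\'c \cite{ZZ} gives
\[
\widetilde Z_m^+\simeq\bigvee_{\pi\in Q_m}S^{2|\pi|}*|(Q_m)_{<\pi}| ,
\]
where $|\pi|$ is the number of blocks. The poset $(Q_m)_{<\pi}$ is the product
of the $Q_{|B|}$ over the blocks $B$ of $\pi$, with its maximum removed. So its
order complex is equivalent to the join of those of the $\overline Q_{|B|}$.
Hence $\widetilde Z_m^+$ is equivalent to a wedge of spheres of dimensions at
least two. Now use Lemma \ref{stablelem} and Theorem~\ref{thmA}.
\end{proof}

Together these two theorems give the Corollary of the introduction.

\section{Application to operations on Hochschild chains}\label{opsec}

\subsection{The rings for the enumerated cases}
In this subsection and the next we work over $\Q$. Let $\mathfrak m$ be the
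ideal of $\Q[\tau_1,\dots,\tau_m]$ generated by the variables, and set
\[
C=\Q\oplus\mathfrak m^2,\qquad
C'=\Q\oplus\mathfrak m^2\oplus\Q e_1\oplus\dots\oplus\Q e_m .
\]
In $C$ the $\tau_i$ have homological degree zero. In $C'$ they have degree two,
while the $e_i$ have degree zero and annihilate the augmentation ideal. Both
algebras are multigraded, with $\tau_i$ and $e_i$ in the $i$--th basic
multidegree. The \emph{multilinear part} is the part of multidegree
$(1,\dots,1)$. Finally let
\[
Z'_m=\{(z,v)\in\C^{2m}: v_i=0\text{ whenever }z_i\text{ is simple}\}.
\]
By Theorem~\ref{thmA}, the complements of $\widetilde Z_m$ and $Z'_m$ are
equivalent to $\tSD_0^m$ and $\tSD_{0,m}$.

\begin{lem}\label{multilem}
The multilinear parts of $S^2\wedge C$ and $S^2\wedge C'$ compute
$\rH_*(\widetilde Z_m^+)$ and $\rH_*((Z'_m)^+)$ respectively.
\end{lem}

\begin{proof}
For $C$, repeat the proof of Lemma \ref{gridlem} without dividing by $\Sm$.

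The space $(Z'_m)^+$ is the realization of the following simplicial space,
where $X=S^2$. In degree $n$ take the wedge, over all maps
$\varphi:\{1,\dots,m\}\to X_n\setminus*$, of the spaces
$T_1\wedge\dots\wedge T_m$. Here $T_i=\C^+$ if the value $\varphi(i)$ is
repeated, and $T_i=\{0\}^+$ if it is not. Give $\C^+$ a cell structure with
vertices $0,\infty$ and a single two--cell, and project the reduced cellular
chains of each summand onto the top cell. This is a quasi--isomorphism in each
simplicial degree. It is compatible with the simplicial operators, provided
that an operator acts by zero whenever it turns a non--repeated value into a
repeated one. This is the rule for multiplying by $e_i$ in $C'$.
\end{proof}

For either algebra and $n=1,2$, let $P_n(x,t)$ be the series whose coefficient
of $t^dx^m/m!$ is the d-th Betti number of the multilinear part of
$S^n\wedge-$. We write $P_n$ for $C$ and $P'_n$ for $C'$.

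\begin{lem}\label{powerlem}
We have $P_2=(P_1)^t$ and $P'_2=(P'_1)^t$.
\end{lem}

\begin{proof}
Choose a multigraded minimal free model $(\Sym V,d)$ of the algebra. In
characteristic zero, the homology of $S^n\wedge-$ is $\Sym(V[n])$ for $n\geq1$,
see \cite{Pi}. The part of $V$ which is multilinear in a subset of the labels
depends only on the size of that subset. Let $v(x,t)$ be the exponential
generating series of these parts. A multilinear monomial in $\Sym(V[n])$ is a
partition of the labels with one generator for each block. So the series for
$S^n\wedge-$ is $\exp(t^nv)$.
\end{proof}

\subsection{The bar complexes}

\begin{prop}\label{barprop}
We have $P_1=\Phi(x,t)^{-1}$ and $P'_1=(\Phi(t^2x,t)-tx)^{-1}$.
\end{prop}

\begin{proof}
The multilinear bar complex of $C$ has a basis of ordered set partitions with
all blocks of size at least two. Its dual is $\bigoplus_cM_c$. Here $c$ runs
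over the compositions of $m$ with all parts at least two, and $M_c$ is the
space of functions on $\Sm$ which are right invariant under the Young subgroup
$\SG_c$. The differential is the alternating sum of the inclusions
$M_c\subset M_{c'}$ obtained by splitting one part.

We decompose this complex by descent sets, as in \cite{So}. For $\sigma\in\Sm$
let $c(\sigma)$ be the composition given by the lengths of its increasing runs,
and let $f_\sigma$ be the characteristic function of
$\sigma\SG_{c(\sigma)}$. These functions are linearly independent, because
$\sigma$ is the unique shortest element in the support of $f_\sigma$. If $c$
refines $c(\sigma)$, then $f_\sigma\in M_c$, and the number of such $\sigma$ is
$\dim M_c$. So our complex is a direct sum over $\sigma\in\Sm$. The summand of
$\sigma$ has one basis element for each refinement of $c(\sigma)$ with parts at
least two. It is thus the tensor product, over the runs of $\sigma$, of the
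dual bar complexes of $R\otimes\Q$ in the weights given by the run lengths.

Let $\omega_l(t)$ be the Poincar\'e polynomial of the bar complex of
$R\otimes\Q$ in weight $l$. By Proposition \ref{suspprop} for $n=1$,
\[
\omega:=\sum_{l\geq0}\omega_lx^l
=\frac{(1+tx^2)(1+tx^3)}{1-t^2x^6}=\frac{1+tx^2}{1-tx^3}.
\]
Write $\omega^{-1}=1+\sum_{n\geq1}a_nx^n$. Then $a_1=0$, and
$a_n=(-t)^{\lfloor n/2\rfloor}$ for $n\geq2$. Also, $\omega_l$ is the sum of
$\prod_i(-a_{c_i})$ over all compositions $c$ of $l$. Substituting this for
each run, we find
\[
\sum_{\sigma\in\Sm}\ \prod_{l\text{ part of }c(\sigma)}\omega_l
=\sum_{c}\frac{m!}{c_1!\,c_2!\cdots}\prod_i(-a_{c_i}),
\]
where $c$ now runs over all compositions of $m$. The right hand side is the
coefficient of $x^m/m!$ in $\Phi^{-1}$. This last step is Gessel's run theorem
\cite{Ge}.

In the bar complex of $C'$, no face multiplies an $e_i$ non--trivially. So this
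complex is a sum of tensor products of bar complexes of $C$, separated by single
entries $e_i$. Each such entry contributes $tx$, and the shift in the degree of
the $\tau_i$ replaces $x$ by $t^2x$ in $P_1$. With $P=P_1(t^2x,t)$ we get
$P'_1=\sum_{r\geq0}P\,(txP)^r=(P^{-1}-tx)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Combine Lemmas \ref{multilem} and \ref{powerlem} with Proposition
\ref{barprop}, and apply Alexander duality in $\C^m$ and in $\C^{2m}$.
\end{proof}

\begin{ex}
The space $\tSD_0^4$ is equivalent to a wedge of three $3$--spheres and two
$4$--spheres. For $m=1,2,3$ the Poincar\'e polynomials of $\tSD_{0,m}$ are
\[
1+t,\qquad (1+t)(1+t^3),\qquad 1+4t^3+3t^4+t^5+3t^6+2t^7 .
\]
The class in degree one for $m=1$ is Connes' operator $B$.
\end{ex}

\subsection{Formal operations}\label{formalpar}
Wahl \cite{Wa} defines the complex of formal operations on the Hochschild
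chains $C_*(A,A)$ of symmetric Frobenius algebras. She proves that the chain
complex of Sullivan diagrams includes into it by a split injective
quasi--isomorphism. Its homology is therefore a direct sum over topological
types of surfaces. The space $\tSD_{0,m}$ gives the summand of genus zero with
$m$ inputs, one output and no free boundary. The spaces $\SD_0^m$ give the
summands of genus zero with one output and no input. An operation without input
is a Hochschild class defined for every $A$. So our results have the following
consequence.

\begin{cor}
The rational Betti numbers of the formal operations
$C_*(A,A)^{\otimes m}\to C_*(A,A)$ of genus zero without free boundary are given
by the second formula of Theorem~\ref{thmC}. The integral homology of the
formal operations of genus zero with one output and no input is given by
Theorem~\ref{thmB}. In particular, for every prime $p$ it contains a class of
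order $p$ in Hochschild degree $10p-3$.
\end{cor}

\section{Concluding remarks}\label{conclusion}

The numbers $2$, $3$ and $6$ in Theorem~\ref{thmB} have an arithmetic
counterpart. Polynomials without a simple root are the analogues of powerful
integers, whose Dirichlet series is $\zeta(2s)\zeta(3s)/\zeta(6s)$ \cite{Go}.
The two generators and the one relation of $R$ correspond to the three factors.
The torsion comes from the divided powers of the relation. Its square first
fits into weight twelve, beyond the range computed in \cite{BE}.

Our results are restricted to genus zero and one outgoing boundary. The
restriction is used in Lemma \ref{typelem}, where every complementary region is
a disc. In positive genus a region can have a non--trivial mapping class group,
which a Sullivan diagram forgets. One would then expect singular curves to
enter the model. We have not pursued this.

Finally, the classes of order $p$ found here are non--zero as formal
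operations. We do not know whether each of them takes a non--zero value on
some symmetric Frobenius algebra. The correlators of \cite{K2,WW} make this
an explicit question, beginning with the class in $H_{17}(\SD_0^{12})$.

\end{document}
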